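\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Frac{Frac}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GK}{\mathcal{G}_K}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\CL}{\mathcal{C}_L}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\liet}{\mathfrak{t}}
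\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\Be}{\mathrm{B}_{e}}
\newcommand{\BeA}{\mathrm{B}_{e,A}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Xtri}{X_{\mathrm{tri}}}
\newcommand{\Utri}{U_{\mathrm{tri}}}
\newcommand{\db}{\underline{\delta}}

\newtheorem{theo0}{Theorem}[section]
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{The local model of the trianguline variety via a tangent space bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breuil, Hellmann and Schraen that, at generic points of regular integral weight, the trianguline variety is modelled on a component of the fiber square of Grothendieck's resolution, and is therefore normal and Cohen-Macaulay. We bound the relative tangent space of the map to the model and compare dimensions. No deformation has to be lifted and no auxiliary deformation problem has to be represented. We also find that the application to classicality does not need the Cohen-Macaulay theorem of Bezrukavnikov and Riche.
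\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime number $p$, an integer $n\geq 2$ and a finite extension $K$ of $\Qp$ of degree $d$. To a representation $\rbar$ of $\GK=\mathrm{Gal}(\overline K/K)$ of dimension $n$ over a finite field of characteristic $p$ is attached a rigid analytic space $\Xtri(\rbar)$, the trianguline variety. Its points are pairs $x=(r,\db)$, where $r$ lifts $\rbar$ and $\db=(\delta_1,\dots,\delta_n)$ is a tuple of characters of $K^\times$. Breuil, Hellmann and Schraen \cite{BHS3} determined its completed local rings at the points which satisfy:
\begin{enumerate}
\item[(i)] for each embedding $\tau$ of $K$, the weights $\wt_\tau(\delta_1),\dots,\wt_\tau(\delta_n)$ are distinct integers;
\item[(ii)] for $i\neq j$, neither $\delta_i\delta_j^{-1}$ nor $\varepsilon\delta_i\delta_j^{-1}$ is algebraic ($\varepsilon$ is the cyclotomic character).
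\end{enumerate}
The purpose of this paper is to give a simpler proof of their result, under the same hypotheses.

\begin{theo0}[Corollary \ref{cor:normal}]\label{A}
If $x$ satisfies {\rm(i)} and {\rm(ii)}, then $x$ has an affinoid neighbourhood in $\Xtri(\rbar)$ which is normal and Cohen-Macaulay.
\end{theo0}

This comes from a more precise statement. Let $G=\GL_n^d$, and let $X$ be the scheme of triples formed by two flags and an element of $\mathrm{Lie}(G)$ preserving both. Its irreducible components $X_w$ are indexed by the Weyl group of $G$. The point $x$ determines a point $x_{\pdR}$ of $X$, by $p$-adic Hodge theory, and an element $w$, which puts the weights of $\db$ in increasing order (\S\ref{map}).

\begin{theo0}[Theorem \ref{main}]\label{B}
If $x$ satisfies {\rm(i)} and {\rm(ii)}, then $x_{\pdR}$ lies on $X_w$ and there is an isomorphism:
$$\Ohat_{X_w,x_{\pdR}}[[y_1,\dots,y_{n^2+dn(n+1)/2}]]\simeq \Ohat_{\Xtri(\rbar),x}[[z_1,\dots,z_{dn^2}]].$$
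\end{theo0}

\begin{theo0}[Theorem \ref{Xwnormal}]\label{C}
Each $X_w$ is normal and Cohen-Macaulay.
\end{theo0}

The global motivation is the following consequence, whose setting is recalled in \S\ref{global}.

\begin{theo0}[Theorem \ref{classical}]\label{D}
Under the Taylor-Wiles hypotheses, every generic crystalline strictly dominant point on the eigenvariety of a definite unitary group is classical.
\end{theo0}

These are Theorems 1.4, 1.5, 1.6 and 1.1 of \cite{BHS3} (we use the numbering of the arXiv version). The Cohen-Macaulay half of Theorem \ref{C} is due to Bezrukavnikov and Riche \cite{BR} and is quoted here, as it is in \cite{BHS3}. We do not revisit the further applications in \cite{BHS3} to cycles, companion constituents and singularities of eigenvarieties.

The proof of Theorem \ref{B} in \cite{BHS3} goes through a larger space, which parametrizes deformations of $r$ together with a triangulation of $D_{\rm rig}(r)[1/t]$. That space is shown to be pro-representable and, after framing, formally smooth over $X$. This takes several equivalences of categories with coefficients, a chain of deformation groupoids, and a lifting theorem which rests on comparing $(\varphi,\Gamma_K)$-cohomology with the Galois cohomology of $\BdR$-representations. The components of this space are then matched with those of $X$, and the trianguline variety is recognized as one of them. The generalizations to non-regular weights by Wu \cite{Wu} and to reductive groups by Conti, Moakher and Quast \cite{CMQ} follow the same plan.

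Our argument has three steps and uses only deformations that already occur on $\Xtri(\rbar)$. Write $R^\Box$ for the right-hand side in Theorem \ref{B}. First we construct the map $\Ohat_{X_w,x_{\pdR}}\to R^\Box$ (\S\S\ref{tri}, \ref{map}). Next we bound its relative tangent space (\S\ref{tangent}). A first order deformation which does not move the point of $X$ comes with a trivialization over $\BdR^+$. The failure of this trivialization to descend to the Galois representation is measured by a few explicit linear invariants, and counting them gives the bound $n^2+dn(n+1)/2$. So $R^\Box$ is a quotient of the left-hand side in Theorem \ref{B}. Finally, that ring is a domain and has the same dimension as $R^\Box$, so the quotient map is an isomorphism. Formal smoothness is thus a consequence of the proof and not a step in it. Moreover the last step only requires $\Ohat_{X_w,x_{\pdR}}$ to be a domain. At the points relevant to Theorem \ref{D} this is elementary (Lemma \ref{cone}), so that Theorem \ref{D} becomes independent of \cite{BR}.

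We invoke no result of \cite{BHS3}, but several of its ideas are kept: the model and the map to it, the use of \cite{KPX} to spread out the triangulation, the use of the Sen polynomial to find $w$, the appeal to Serre's criterion, and the deduction of Theorem \ref{D}. The dimension of $\Xtri(\rbar)$, computed in \cite{BHS1}, is also an input of both proofs. Lemma \ref{descent} is a length argument of the kind used by Kisin \cite{Kisin} and by Bella\"iche and Chenevier \cite[\S2.3]{BC}. Proving smoothness by bounding a tangent space is a familiar method in this subject (\cite{BC}, \cite{BHS2}, \cite{Bergdall}). What we add is to apply it relative to the singular variety $X_w$, by means of Proposition \ref{bound}.

\medskip
\noindent{\bf Notation.} The coefficient field $L$ is a finite extension of $\Qp$ such that $\Sigma:=\Hom(K,L)$ has $d$ elements. Unmarked tensor products are over $\Qp$, so that $K\otimes A=\prod_{\tau\in\Sigma}A$ for an $L$-algebra $A$. We write $\CL$ for the category of artinian local $L$-algebras with residue field $L$. Uniformizers correspond to geometric Frobenius elements, and $\varepsilon$ has Sen weight $1$. A continuous character $\eta:K^\times\to A^\times$ has a weight $\wt(\eta)=(\wt_\tau(\eta))_\tau\in K\otimes A$, its derivative at $1$. It is algebraic if it equals $z^{\bf k}:z\mapsto\prod_\tau\tau(z)^{k_\tau}$ for some ${\bf k}\in\Z^\Sigma$. The rigid space over $L$ of characters of $K^\times$ is $\Tcal$. We put $\Be=\mathrm{B}_{\rm cris}^{\varphi=1}$, $\BeA=\Be\otimes A$ and $C=\BdR^+/t\BdR^+$. Local rings of varieties and of rigid spaces are excellent, so they are normal, or Cohen-Macaulay, if and only if their completions are \cite[7.8.3]{EGA}.

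\section{The geometry of the varieties $X_w$}

We collect the few properties of the model that will be needed.

\subsection{Preliminaries}\label{prelim}

We define $X_w$ and give a criterion for a point of $X$ to lie on it.

Let $G=\prod_{\tau\in\Sigma}\GL_n$ over $L$, with upper triangular Borel subgroup $B$ and Weyl group $\Scal=\prod_\tau\Scal_n$. Let $\lieg\supset\lieb\supset\liet$ be the Lie algebras of $G$, of $B$ and of the diagonal torus. An $A$-point of $X\subset G/B\times G/B\times\lieg$ consists of two complete flags of $(K\otimes A)^n$ and an endomorphism $\psi$ preserving both. The scalars by which $\psi$ acts on the graded pieces of the two flags define maps $\kappa_1,\kappa_2:X\to\liet$.

For $w\in\Scal$, the part of $X$ lying over the $G$-orbit of $(B,wB)$ is the vector bundle:
$$V_w=G\times^{B\cap wBw^{-1}}(\lieb\cap\Ad(w)\lieb).$$
It is irreducible of dimension $\dim G=dn^2$, and the fibers of $\kappa_1:V_w\to\liet$ have dimension $\dim G-\dim\liet$. The $V_w$ partition $X$. We let $X_w$ be the closure of $V_w$, with its reduced structure. Let $\Delta\in\Ocal(\liet)$ be the product of the positive roots.

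\begin{lem}\label{criterion}
Let $A$ be an $L$-algebra and $\xi\in X(A)$. If $\kappa_2(\xi)=\Ad(w^{-1})\kappa_1(\xi)$ and $\Delta(\kappa_1(\xi))$ is not a zero divisor in $A$, then $\xi\in X_w(A)$.
\end{lem}
\begin{proof}
Since $X_w$ is closed in $X$ and $A$ embeds in $A[1/\Delta(\kappa_1(\xi))]$, we may assume that $\Delta(\kappa_1(\xi))$ is a unit. Each $\tau$-component of $(K\otimes A)^n$ is then the direct sum of the eigenlines of $\psi$, and the two flags are obtained by listing these lines in the orders given by $\kappa_1(\xi)$ and $\kappa_2(\xi)$. So, locally on $\mathrm{Spec}\,A$, we have $\xi=(gB,gwB,\Ad(g)\kappa_1(\xi))$ for some $g$. This is a point of $V_w$.
\end{proof}

\subsection{The local rings}

We show that the completed local rings of $X_w$ are domains.

\begin{theo}\label{Xwnormal}
The variety $X_w$ is Cohen-Macaulay and normal.
\end{theo}
\begin{proof}
By \cite[Th.2.2.1]{BR}, the analogue of $X_w$ for a simply connected semisimple group over an algebraically closed field of large characteristic is Cohen-Macaulay. So is the analogue in characteristic $0$, see \cite[Rem.2.2.2(2)]{BR}. (The closure of $V_w$ over $\Z$ is flat, and almost all its fibers are integral, hence are the varieties just mentioned. Its non-Cohen-Macaulay locus is closed and misses these fibers, so it misses the generic fiber.) The centre of $\lieg$ only contributes an affine space as a direct factor. By Serre's criterion, it remains to see that $X_w$ is smooth in codimension $1$.

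For a positive root $\gamma$, let $\liet_\gamma\subset\liet$ be the open set where no other positive root vanishes. The complement of $\bigcup_\gamma\liet_\gamma$ has codimension at least $2$. Its preimage under $\kappa_1$ meets every $V_{w'}$ in dimension at most $\dim G-2$. So it suffices to show that $X_w\cap\kappa_1^{-1}(\liet_\gamma)$ is smooth.

Let $H\simeq\GL_2\times\mathbb{G}_m^{dn-2}$ be the Levi subgroup attached to $\gamma$. Over $\liet_\gamma$, the characteristic polynomials of $\psi$ split into coprime factors, one of them quadratic and the others linear. They decompose the underlying module into a plane $P$ and lines, which gives a $G$-equivariant map $\kappa_1^{-1}(\liet_\gamma)\to G/H$. A $\psi$-stable flag is the direct sum of its intersections with these summands. It therefore amounts to a $\psi$-stable line in $P$ together with a locally constant datum, the order in which the summands contribute. As $X_w$ is irreducible, it follows that $X_w\cap\kappa_1^{-1}(\liet_\gamma)$ is open in $G\times^HX'$, where $X'$ is one of the two components of the analogue of $X$ for $H$. Up to a factor which is an affine space, these components are:
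$$\{(\ell,\ell,\psi):\psi(\ell)\subset\ell\}\quad\text{and}\quad\{(\ell,\ell',a+f): a\text{ a scalar},\ f\in\Hom(P/\ell,\ell')\}.$$
They are vector bundles over $\mathbb{P}^1$ and $\mathbb{P}^1\times\mathbb{P}^1$, hence smooth.
\end{proof}

Here is a case where \cite{BR} can be avoided. Let $w_0\in\Scal$ be the longest element.

\begin{lem}\label{cone}
The completed local ring of $X_{w_0}$ at a closed point with $\psi=0$ is a domain.
\end{lem}
\begin{proof}
Let $O$ be the local ring of $G/B\times G/B$ at the image of the point. The variety $X_{w_0}$ is stable under scaling $\psi$ and is a vector bundle over a dense open subset of $G/B\times G/B$. So over $O$ it is the spectrum of a graded domain $\Acal=\bigoplus_{k\geq0}\Acal_k$, generated in degree $1$, such that $\Acal_0=O$ and $\Acal\otimes_O\Frac(O)$ is a polynomial ring. Since $\widehat O$ is a domain and is flat over $O$, the ring $\Acal\otimes_O\widehat O$ embeds in the polynomial ring $\Acal\otimes_O\Frac(\widehat O)$. The completed local ring is $\prod_k\Acal_k\otimes_O\widehat O$, and we conclude by looking at terms of lowest degree.
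\end{proof}

\section{The local model}

We construct the map from the framed completion of $\Xtri(\rbar)$ to $X_w$ and prove Theorem \ref{B}.

\subsection{$\mathrm{B}$-pairs}\label{Bpairs}

We recall the results of Berger and Nakamura that we use.

A $\mathrm{B}$-pair $(W_e,W^+)$ consists of a finite free $\Be$-module $W_e$ with a continuous semilinear action of $\GK$, and a stable $\BdR^+$-lattice $W^+$ in $W=\BdR\otimes_{\Be}W_e$. There is an exact equivalence from $(\varphi,\Gamma_K)$-modules over the Robba ring to $\mathrm{B}$-pairs, compatible with coefficients (\cite[Th.2.2.7]{Berger}, \cite[Th.1.36]{Na1}). The $W_e$-part of a $(\varphi,\Gamma_K)$-module depends functorially on that module with $t$ inverted. For a Galois representation $V$, the module $D_{\rm rig}(V)$ goes to $(\Be\otimes V,\BdR^+\otimes V)$. Since $\Be\cap\BdR^+=\Qp$, we have:
\begin{equation}\label{intersection}
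V=(\Be\otimes V)\cap(\BdR^+\otimes V).
\end{equation}

Let $A$ be a finite $L$-algebra and $\eta:K^\times\to A^\times$ a continuous character. We write $W(\eta)=(W_e(\eta),W^+(\eta))$ for the $\mathrm{B}$-pair of the $(\varphi,\Gamma_K)$-module $\Rcal_A(\eta)$ of \cite[Cons.6.2.4]{KPX}. It is free of rank one over $(\BeA,\BdR^+\otimes A)$, has Sen weight $\wt(\eta)$, and is compatible with base change and with products of characters. Every rank one $\mathrm{B}$-pair with coefficients in $L$ has this form (see \cite[\S6.2]{KPX}, \cite[\S1]{Na1} and \cite[\S2]{Na2}).

The extensions of the trivial $\mathrm{B}$-pair by $(W_e,W^+)$ are classified by a group $H^1(W_e,W^+)$ with the following description \cite[\S2.1]{Na1}. Put $\partial\beta(g)=g\beta-\beta$. A class is represented by a triple $(c,c^+,\beta)$, where $c$ and $c^+$ are continuous $1$-cocycles in $W_e$ and $W^+$, and $\beta\in W$ satisfies $c-c^+=\partial\beta$. The class is zero if and only if:
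\begin{equation}\label{coboundary}
(c,c^+,\beta)=(\partial\mu,\partial\lambda,\mu-\lambda)\quad\text{for some }\mu\in W_e,\ \lambda\in W^+.
\end{equation}
We have $\Be^{\GK}=\Qp$ and $\BdR^{\GK}=K$. For $\eta:K^\times\to L^\times$, the computation of the cohomology of $\Rcal_L(\eta)$ and of its twists by powers of $t$ \cite[Prop.6.2.8]{KPX} gives:
\begin{align}
W_e(\eta)^{\GK}&=0&&\text{if $\eta$ is not algebraic,}\label{H0}\\
\dim_LH^1(W(\eta))&=d&&\text{if neither $\eta$ nor $\varepsilon\eta^{-1}$ is algebraic.}\label{H1}
\end{align}

\begin{lem}\label{H1bound}
Let $(W_e,W^+)$ be a $\mathrm{B}$-pair with coefficients in $L$. Suppose that $W_e$ is a successive extension of $W_e(\eta_1),\dots,W_e(\eta_k)$, where no $\eta_i$ and no $\varepsilon\eta_i^{-1}$ is algebraic. Then $\dim_LH^1(W_e,W^+)\leq kd$.
\end{lem}
\begin{proof}
With the induced lattices, the graded pieces are rank one $\mathrm{B}$-pairs $W(\eta_i')$, and $\eta_i'\eta_i^{-1}$ is algebraic by (\ref{H0}). Apply (\ref{H1}) to each of them.
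\end{proof}

\subsection{Almost de Rham representations}\label{Fontaine}

We put Fontaine's theorem in a form where coefficients cause no difficulty.

Let $W^+$ be a $\BdR^+$-representation of $\GK$ such that $W^+/tW^+$ has integer Sen weights, and let $W=W^+[1/t]$. Fontaine considers the $K$-vector space $D=D_{\pdR}(W)=(\BdR[\log t]\otimes_{\BdR}W)^{\GK}$, where $g(\log t)=\log t+\log\varepsilon(g)$. It has a nilpotent operator $\nu=-\partial/\partial\log t$ and a $\nu$-stable filtration $\Fil^iD=(t^i\BdR^+[\log t]\otimes_{\BdR^+}W^+)^{\GK}$. He proves \cite[Th.3.13, Th.4.1]{Fontaine} that:
\begin{itemize}
\item the map $\BdR[\log t]\otimes_KD\to\BdR[\log t]\otimes_{\BdR}W$ is bijective;
\item $\dim_K\gr^iD$ is the multiplicity of $-i$ as a Sen weight of $W^+/tW^+$.
\end{itemize}
Setting $\log t=0$ identifies $D$ with a $K$-subspace of $W$. The element of $D_{\pdR}(W)$ with constant term $v$ is $\exp(-\nu\log t)v$, and we get:
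\begin{equation}\label{comparison}
W=\BdR\otimes_KD,\qquad g|_D=\exp(\nu\log\varepsilon(g)),\qquad\Fil^iD=D\cap t^iW^+.
\end{equation}
Subrepresentations and quotients of $W$ also have stable lattices with integer weights. By counting dimensions, the left exact functor $D_{\pdR}$ is exact on them.

\begin{lem}\label{lattice}
{\rm(i)} We have $W^+=\sum_it^{-i}\BdR^+\Fil^iD$.\\
{\rm(ii)} Let $A\in\CL$, and suppose that $W^+$ is free of rank $n$ over $\BdR^+\otimes A$, the action of $\GK$ being $A$-linear. Then $D$ is free of rank $n$ over $K\otimes A$, and the $\gr^iD$ are projective over $K\otimes A$. Their formation commutes with base change in $\CL$. The Sen polynomial of $W^+/tW^+$ is $\prod_i\det(Y+i-\nu\mid\gr^iD)$.
\end{lem}
\begin{proof}
The right-hand side of (i) is a stable lattice $\Lambda\subset W^+$. A basis of $D$ adapted to the filtration shows that the natural map:
\begin{equation}\label{graded}
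\textstyle\bigoplus_iCt^{-i}\otimes_K\gr^iD\longrightarrow\Lambda/t\Lambda
\end{equation}
is bijective. By (\ref{comparison}), the Sen operator of the $i$-th summand is $-i+\nu$. So $\Lambda$ and $W^+$ have the same Sen weights. If $\det\Lambda=t^a\det W^+$, the sums of their weights differ by $a$. Hence $a=0$, which is (i).

In (ii), the isomorphism (\ref{graded}) is $A$-linear and functorial in $W^+$. Its target $W^+/tW^+$ is flat over $A$ and commutes with base change. Since $K\to C$ is faithfully flat, the same is true of each $\gr^iD$, and hence of $D$. The rank of $D$ is given by (\ref{comparison}), and the Sen polynomial by (\ref{graded}).
\end{proof}

\subsection{The triangulation near $x$}\label{tri}

We triangulate, over $\Be$, the infinitesimal deformations of $r$ carried by the trianguline variety.

Let $\rbar:\GK\to\GL_n(k_L)$ be continuous, where $k_L$ is the residue field of $L$, and let $\Xfrak_{\rbar}$ be the rigid generic fiber of its framed deformation ring. Let $\Utri\subset\Xfrak_{\rbar}\times\Tcal^n$ be the set of $(r',\db')$ such that $D_{\rm rig}(r')$ is a successive extension of the $\Rcal(\delta'_i)$, in this order, and no $\delta'_i/\delta'_j$ with $i\ne j$ is of the form $z^{-\bf k}$ or $\varepsilon z^{\bf k}$ with ${\bf k}\in\Z_{\geq0}^\Sigma$. By definition $\Xtri=\Xtri(\rbar)$ is the Zariski closure of $\Utri$, with its reduced structure. By \cite[Th.2.6]{BHS1}:
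\begin{itemize}
\item $\Xtri$ is equidimensional of dimension $n^2+dn(n+1)/2$;
\item $\Utri$ is Zariski open and dense in $\Xtri$, and is smooth over $\Tcal^n$.
\end{itemize}
The Sen polynomial of the universal representation on $\Xtri$ has analytic coefficients and commutes with base change \cite{BeCo}. It agrees with $\prod_i(Y-\wt(\delta'_i))$ at the points of $\Utri$. As $\Xtri$ is reduced, these two polynomials are equal.

From now on $x=(r,\db)\in\Xtri$ satisfies conditions (i) and (ii) of the introduction. Replacing $L$ by the residue field of $x$, which does not change the completed local ring, we assume that $x$ is rational. Put $R=\Ohat_{\Xtri,x}$. A local homomorphism $R\to A$ with $A\in\CL$ is determined by the corresponding deformation $(r_A,\db_A)$ of $(r,\db)$. We write $V_A=A^n$ for the space of $r_A$, and:
$$M_A=\Be\otimes V_A,\qquad W_A^+=\BdR^+\otimes V_A,\qquad W_A=\BdR\otimes V_A.$$
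The index is dropped when $A=L$. A \emph{triangulation of parameter $\db_A$} of a $\BeA$-module with $\GK$-action is a filtration by stable submodules whose $i$-th graded piece is isomorphic to $W_e(\delta_{A,i})$, for $i=1,\dots,n$.

\begin{lem}\label{descent}
Let $A\in\CL$ be a subalgebra of a finite $L$-algebra $A'$. Let $\db_A$ be a tuple of characters with values in $A^\times$, whose reduction $\db$ has no algebraic ratio $\delta_i/\delta_j$ with $i\ne j$. Let $N$ be a finite projective $\BeA$-module with an $A$-linear, semilinear action of $\GK$. If $N\otimes_AA'$ has a triangulation of parameter $\db_A$, then $N$ has exactly one.
\end{lem}
\begin{proof}
After twisting we may assume $\delta_{A,1}=1$. The functor $h(P)=(N\otimes_AP)^{\GK}$ on finite $A$-modules is left exact. Let $e'$ be an invariant generator of the first step of the given triangulation. By (\ref{H0}) and d\'evissage the other graded pieces have no invariants, so $h(A'')=A''e'$ is free of rank one for every quotient ring $A''$ of $A'$. Taking for $A''$ a residue field, we find $\dim_Lh(L)=1$. Hence $\dim_Lh(P)\leq\dim_LP$ for all $P$, and:
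$$\dim_Lh(A)\geq\dim_Lh(A')-\dim_Lh(A'/A)\geq\dim_LA>\dim_Lh(\mfrak_A).$$
So some $e\in h(A)$ has nonzero image in $h(L)$. Write $e=ae'$ with $a\in A'$. Then $a$ is nonzero in every residue field of $A'$, so it is a unit. The image of $e$ in $N/\mfrak_AN$ is unimodular, because it becomes so after a finite extension of $L$. As $\mfrak_A$ is nilpotent, $e$ generates a free direct summand $N_1$ of $N$, and $N_1\otimes_AA'$ is the first step of the given triangulation. Moreover, by (\ref{H0}), the first step of any triangulation of $N$ of parameter $\db_A$ is generated by $h(A)$. We conclude by induction on the rank, applied to $N/N_1$.
\end{proof}

\begin{prop}\label{family}
For every local homomorphism $R\to A$ with $A\in\CL$, the module $M_A$ has a unique triangulation $M_{A,\bullet}$ of parameter $\db_A$. These triangulations commute with base change.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{descent}, and implies the last assertion. Let $U$ be an affinoid neighbourhood of $x$. At the points of the Zariski dense subset $U\cap\Utri$, the universal $(\varphi,\Gamma_K)$-module is strictly trianguline in the sense of \cite[\S6.3]{KPX}. By \cite[Cor.6.3.10]{KPX} there is a proper birational map $\pi:U'\to U$ such that the pullback of this module has a $(\varphi,\Gamma_K)$-stable filtration with the following property. Locally on $U'$, its $i$-th graded piece embeds in the rank one module of the $i$-th universal character, with cokernel killed by a power of $t$. Once $t$ is inverted the graded pieces are locally free, so the filtration can be specialized to any finite closed subspace $\Sp A'\subset U'$. Applying $W_e$, we obtain a triangulation of $\Be\otimes V_{A'}$ of parameter $\db_{A'}$.

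Let $\Sp A'$ run over the finite closed subspaces supported in $\pi^{-1}(x)$, and let $J$ run over the kernels of the maps $R\to A'$. By Lemma \ref{descent}, the proposition holds for each $R/J$. It remains to see that every power of $\mfrak_R$ contains some $J$.

As $U$ is reduced and $\pi$ is surjective, $\Ocal_U\to\pi_*\Ocal_{U'}$ is injective. By Kiehl's theorems on coherence and formal functions \cite{Kiehl}, $R$ therefore embeds in the ring of functions on the formal completion of $U'$ along $\pi^{-1}(x)$. So the directed family of ideals $J$ has intersection $0$. We conclude by Chevalley's argument: the images of the $J$ in $R/\mfrak_R^k$ have a smallest member $J_k$, the maps $J_{k+1}\to J_k$ are surjective, and $\varprojlim J_k\subset\bigcap J=0$, so every $J_k$ is $0$.
\end{proof}

\subsection{The map to the model}\label{map}

We define the point $x_{\pdR}$ and a map to $X$, and check that the map factors through $X_w$.

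Let $h_{\tau,1}<\dots<h_{\tau,n}$ be the integers $\wt_\tau(\delta_i)$, which are the $\tau$-Sen weights of $r$. Define $w=(w_\tau)\in\Scal$ by $\wt_\tau(\delta_{w_\tau(j)})=h_{\tau,j}$. For $R\to A$ as above, Lemma \ref{lattice} applies to $W_A^+$ and to the $W^+(\delta_{A,i})$. So $D_A=D_{\pdR}(W_A)$ is free of rank $n$ over $K\otimes A$, and it carries two complete flags, stable under $\nu$ and compatible with base change.
\begin{itemize}
\item The first is $\Dcal_{A,i}=D_{\pdR}(W_{A,i})$, where $W_{A,i}=\BdR\otimes_{\Be}M_{A,i}$. By Lemma \ref{lattice}(ii) for $W^+(\delta_{A,i})$, the operator $\nu$ acts on its $i$-th graded piece by $\wt(\delta_{A,i})-\wt(\delta_i)$.
\item The second is the Hodge flag, whose $j$-th step has $\tau$-component $(\Fil^{-h_{\tau,j}}D_A)_\tau$. It determines the filtration $\Fil^\bullet D_A$.
\end{itemize}
Fix a basis $\alpha$ of $D$ over $K\otimes L$. In this basis, the two flags and $\nu$ give the point $x_{\pdR}\in X(L)$. Let $R^\Box$ be the complete local ring whose $A$-points are the pairs formed by a local homomorphism $R\to A$ and a basis $\alpha_A$ of $D_A$ lifting $\alpha$. A choice of basis of the free $K\otimes R$-module $\varprojlim_kD_{R/\mfrak_R^k}$ lifting $\alpha$ gives:
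\begin{equation}\label{framed}
R^\Box\simeq R[[z_1,\dots,z_{dn^2}]].
\end{equation}
Writing the two flags and $\nu$ in the bases $\alpha_A$ and passing to the limit, we obtain a point $\xi\in X(R^\Box)$ lifting $x_{\pdR}$. It satisfies:
\begin{equation}\label{kappa}
\kappa_1(\xi)=\wt(\db_R)-\wt(\db).
\end{equation}

\begin{prop}\label{factor}
The point $\xi$ lies in $X_w(R^\Box)$.
\end{prop}
\begin{proof}
We check the two conditions of Lemma \ref{criterion}. Write $\kappa_1(\xi)=(a_{\tau,i})$ and $\kappa_2(\xi)=(b_{\tau,j})$. All these entries lie in the maximal ideal, since $\nu$ is nilpotent on $D$. We have two expressions for the Sen polynomial, one from Lemma \ref{lattice}(ii) and one from \S\ref{tri}. With (\ref{kappa}) they give, for each $\tau$:
$$\prod_j(Y-h_{\tau,j}-b_{\tau,j})=\prod_j(Y-h_{\tau,j}-a_{\tau,w_\tau(j)}).$$
Substitute $Y=h_{\tau,j}+b_{\tau,j}$. All factors on the right but one are units, so $b_{\tau,j}=a_{\tau,w_\tau(j)}$. This says $\kappa_2(\xi)=\Ad(w^{-1})\kappa_1(\xi)$.

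By (\ref{kappa}), $\Delta(\kappa_1(\xi))$ is the germ of the analytic function $(r',\db')\mapsto\Delta(\wt(\db')-\wt(\db))$ on $\Xtri$. The weight map is smooth on $\Utri$, so this function does not vanish identically on any nonempty open subset of $\Utri$. Since $\Utri$ is Zariski open and dense in the reduced space $\Xtri$, the function is not a zero divisor on any affinoid open. By flatness it is not a zero divisor in $R^\Box$.
\end{proof}

\subsection{The relative tangent space}\label{tangent}

We prove the bound on which everything rests, and deduce the main theorem.

It costs nothing to keep track of the characters as well as of $\xi$. The map $\wt-\wt(\db)$ makes $\Ohat_{\Tcal^n,\db}$ a power series ring in $n$ variables over $\Ohat_{\liet,0}$, because $K^\times$ is the product of $\Z$, a finite group and $\Z_p^d$. Using $\kappa_1$ on the second factor, put:
\begin{equation}\label{S}
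S=\Ohat_{\Tcal^n,\db}\,\widehat\otimes_{\Ohat_{\liet,0}}\,\Ohat_{X_w,x_{\pdR}}\simeq\Ohat_{X_w,x_{\pdR}}[[y_1,\dots,y_n]].
\end{equation}
By (\ref{kappa}) and Proposition \ref{factor}, the pair $(\db_R,\xi)$ defines a local homomorphism $S\to R^\Box$. Its relative tangent space $E$ is the dual of $\mfrak_{R^\Box}/(\mfrak_{R^\Box}^2+\mfrak_SR^\Box)$.

\begin{prop}\label{bound}
We have $\dim_LE\leq m$, where $m=n(d-1)+d\,\frac{n(n-1)}2+n^2$.
\end{prop}
\begin{proof}
A subspace $E'\subset E$ corresponds to a quotient $A=L\oplus I$ of $R^\Box$, with $I=E'^\vee$ and $I^2=0$. Over such an $A$ we have $\db_A=\db$, and $\xi$ is the constant point $x_{\pdR}$. Hence the isomorphism $D\otimes_LA\to D_A$ sending $\alpha$ to $\alpha_A$ commutes with $\nu$ and respects both flags. By (\ref{comparison}) it extends to a $\GK$-equivariant $\BdR\otimes A$-linear isomorphism:
$$s:W\otimes_LA\xrightarrow{\ \sim\ }W_A,$$
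which is the identity modulo $I$. It takes $W_i\otimes_LA$ onto $W_{A,i}$ and, by Lemma \ref{lattice}(i), it takes $W^+\otimes_LA$ onto $W_A^+$. The construction of $s$ is compatible with shrinking $E'$. We shrink it three times, at a cost given by the three terms of $m$. Note that an element of $Q\otimes_LI$, for an $L$-vector space $Q$, is a linear map $E'\to Q$, and that it becomes zero when $E'$ is replaced by the kernel of this map.

\smallskip\noindent
{\bf Step 1: the graded pieces.} Take $E'=E$. Since $\db_A=\db$, we can choose equivariant isomorphisms $u_i:\gr_iM\otimes_LA\to\gr_iM_A$ which are the identity modulo $I$. Then $\gr_i(s)=(1+\lambda_i)u_i$, where $\lambda_i\in(\BdR\otimes I)^{\GK}=K\otimes I$. The classes of the $\lambda_i$ modulo $I\subset K\otimes I$ define a linear map $E\to((K\otimes L)/L)^n$. Its kernel $E_1$ has codimension at most $n(d-1)$. For $E'=E_1$ the $\lambda_i$ lie in $I$, so $\gr(s)$ takes $\gr M\otimes_LA$ onto $\gr M_A$.

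\smallskip\noindent
{\bf Step 2: the extensions.} Let $\lieu_e$ be the module of $\Be\otimes L$-linear endomorphisms of $M$ taking each $M_i$ into $M_{i-1}$, and let $\lieu_{\dR}=\BdR\otimes_{\Be}\lieu_e$. Put $\Lambda=t^k(\lieu_{\dR}\cap\End(W^+))$, with $k$ so large that all Sen weights of $\Lambda$ are positive. Then $\Lambda^{\GK}=0$, since $\Fil^0=0$ for this lattice (\S\ref{Fontaine}). The module $\lieu_e$ is a successive extension of the $W_e(\delta_i\delta_j^{-1})$ for $i<j$. So condition (ii) on $x$ and Lemma \ref{H1bound} give:
$$\dim_LH^1(\lieu_e,\Lambda)\leq d\,n(n-1)/2.$$

Take $E'=E_1$. Lift a basis of $M$ adapted to $M_\bullet$ to a basis of $M_A$ adapted to $M_{A,\bullet}$. By Step 1 this can be done so that the resulting $\BeA$-linear isomorphism $f:M\otimes_LA\to M_A$ satisfies $\gr(f)=\gr(s)$. The maps $f$, $g\circ f\circ g^{-1}$ and $s$ all respect the filtrations, agree modulo $I$, and agree on graded pieces. Therefore:
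$$c(g):=g\circ f\circ g^{-1}-f\in\lieu_e\otimes_LI,\qquad f-s\in\lieu_{\dR}\otimes_LI.$$
The cocycle $c$ is continuous, and $c=\partial(f-s)$ because $s$ is equivariant. So the triple $(c,0,f-s)$ has a class in $H^1(\lieu_e,\Lambda)\otimes_LI$, that is, it defines a linear map $E_1\to H^1(\lieu_e,\Lambda)$. Its kernel $E_2$ has codimension at most $dn(n-1)/2$ in $E_1$.

For $E'=E_2$ the class vanishes. By (\ref{coboundary}) we can write $f-s=\mu-\lambda$, with $\mu\in\lieu_e\otimes_LI$, $\lambda\in\Lambda\otimes_LI$ and $\partial\lambda=0$. Then $\lambda=0$, so $s=f-\mu$ takes $M\otimes_LA$ onto $M_A$.

\smallskip\noindent
{\bf Step 3: the Galois framing.} Take $E'=E_2$. Now $s$ respects both the $\Be$-modules and the $\BdR^+$-lattices. By (\ref{intersection}) it comes from an isomorphism of Galois representations $V\otimes_LA\to V_A$. Both spaces are $A^n$, so $s-1\in\mathrm{M}_n(L)\otimes_LI$, and this defines a linear map $E_2\to\mathrm{M}_n(L)$. Let $E'$ be its kernel. Then $s=1$, so that $r_A=r$ and $\alpha_A=\alpha$. As $\db_A=\db$ too, the surjection $R^\Box\to A$ factors through $L$, which forces $E'=0$. Hence $\dim_LE_2\leq n^2$.
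\end{proof}

\begin{theo}\label{main}
The homomorphism $S\to R^\Box$ extends to an isomorphism $S[[y'_1,\dots,y'_m]]\simeq R^\Box$. In particular, the two morphisms:
$$\Spf\Ohat_{\Xtri,x}\longleftarrow\Spf R^\Box\longrightarrow\Spf\Ohat_{X_w,x_{\pdR}}$$
are formally smooth, of relative dimensions $dn^2$ and $n^2+dn(n+1)/2$ respectively.
\end{theo}
\begin{proof}
By Proposition \ref{bound} there is a surjection of $S$-algebras $S[[y'_1,\dots,y'_m]]\twoheadrightarrow R^\Box$. By Theorem \ref{Xwnormal} the local ring $\Ohat_{X_w,x_{\pdR}}$ is normal, hence a domain. So the source is a domain, and by (\ref{S}) its dimension is:
$$dn^2+n+m=dn^2+n^2+d\,n(n+1)/2.$$
By (\ref{framed}) and the formula for $\dim\Xtri$, this is also the dimension of $R^\Box$. A proper quotient of a noetherian local domain has smaller dimension, so the surjection is an isomorphism.
\end{proof}

\begin{rem}\label{noBR}
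Theorem \ref{Xwnormal} was used only to know that $\Ohat_{X_w,x_{\pdR}}$ is a domain. If $r$ is de Rham, then $\nu=0$ on $D$. If in addition $w=w_0$, Lemma \ref{cone} can be used instead. In that case Theorem \ref{main}, and with it the fact that $R$ is a domain, do not depend on \cite{BR}.
\end{rem}

\section{Applications}

We deduce Theorems \ref{A} and \ref{D}.

\subsection{Local structure of the trianguline variety}

We transfer the properties of $X_w$ to $\Xtri(\rbar)$.

\begin{cor}\label{cor:normal}
Let $x\in\Xtri(\rbar)$ satisfy {\rm(i)} and {\rm(ii)}. Then $\Xtri(\rbar)$ is normal and Cohen-Macaulay in an affinoid neighbourhood of $x$. In particular a single irreducible component passes through $x$.
\end{cor}
\begin{proof}
By Theorems \ref{Xwnormal} and \ref{main}, $R^\Box$ is a power series ring over a normal Cohen-Macaulay ring, so it has these two properties. They descend along the faithfully flat maps $\Ocal_{\Xtri,x}\to R\to R^\Box$. Affinoid algebras are excellent, so both properties hold on a Zariski open set.
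\end{proof}

\subsection{Classicality}\label{global}

We combine local irreducibility with the patching results of \cite{BHS1} and \cite{BHS2}, in the same way as \cite[\S5.1]{BHS3}, to which we refer for the definitions.

Let $F/F^+$ be a CM extension in which the places above $p$ split. Fix a definite unitary group in $n$ variables over $F^+$ split by $F$, a tame level $U^p$ and an absolutely irreducible modular residual representation $\rhobar$, and let $Y(U^p,\rhobar)$ be the associated eigenvariety. We assume the Taylor-Wiles hypotheses needed for patching. In \cite{BHS3} they are listed as follows: $p>2$, $F/F^+$ is unramified, the group is quasi-split at finite places, $U^p$ is hyperspecial at inert places, and $\rhobar(\mathcal{G}_{F(\zeta_p)})$ is adequate. (Later accounts such as \cite{Wu} also list $\zeta_p\notin F$.) They enter only through (a) and (b) below.

A point $x$ of $Y(U^p,\rhobar)$ has an image $x_v=(r_v,\db_v)$ in $\Xtri(\rhobar_v)$ for each $v\mid p$. It is \emph{generic crystalline strictly dominant} if the following holds for every $v\mid p$: the representation $r_v$ is crystalline, the weights $\wt_\tau(\delta_{v,i})$ decrease strictly with $i$, and the eigenvalues $\varphi_{v,i}$ of the linearized Frobenius satisfy $\varphi_{v,i}/\varphi_{v,j}\notin\{1,q_v\}$ for $i\neq j$. Here $q_v$ is the cardinality of the residue field at $v$. After shrinking $U^p$, which is harmless by \cite[\S3]{BHS2}, we have the following two results.
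\begin{enumerate}
\item[(a)] (\cite[\S3.6]{BHS1}, \cite[\S3.2]{BHS2}) The eigenvariety embeds in a patched eigenvariety $X_p(\rhobar)$. Up to a fixed twist of the characters, $X_p(\rhobar)$ is a union of spaces $\Xfrak^p\times Z\times\mathbb{U}^g$. Here $\Xfrak^p$ is an irreducible component of the deformation space at the bad places prime to $p$, $Z$ is an irreducible component of $\prod_{v\mid p}\Xtri(\rhobar_v)$, and $\mathbb{U}^g$ is an open polydisc.
\item[(b)] (\cite[Th.3.9, Rem.3.13]{BHS2}) Let $x$ be generic crystalline strictly dominant, and let $\Xfrak^p\times Z\times\mathbb{U}^g$ be one of the spaces in (a) containing $x$. If $Z$ contains a product of open neighbourhoods of the $x_v$, then $x$ is classical.
\end{enumerate}

\begin{theo}\label{classical}
Under these hypotheses, every generic crystalline strictly dominant point $x$ of $Y(U^p,\rhobar)$ is classical.
\end{theo}
\begin{proof}
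Enlarging $L$, we may assume that $x$ is rational. By \cite[Lem.2.1]{BHS2}, $\delta_{v,i}$ is the product of an algebraic character and of the unramified character with value $\varphi_{v,i}$ on a uniformizer, for a suitable ordering of the eigenvalues. So $x_v$ satisfies (i) and (ii), with $w=w_0$ and $r_v$ de Rham. By Theorem \ref{main} and Remark \ref{noBR}, the completed local ring of $\Xtri(\rhobar_v)$ at $x_v$ is a domain, also after any finite extension of $L$. Hence $x_v$ lies on a single irreducible component $Z_v$, which is geometrically irreducible and contains a neighbourhood of $x_v$. The only irreducible component of $\prod_v\Xtri(\rhobar_v)$ through $(x_v)_v$ is then $\prod_vZ_v$. We conclude by (a) and (b).
\end{proof}

\end{document}
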